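\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PVI}{P$_{\mathrm{VI}}$}

\begin{document}

\title[Positive Deformations of Laguerre-Hahn Polynomials]
{Positive Deformations of Laguerre-Hahn Orthogonal Polynomials and
Pole-Free Solutions of Painlev\'e VI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider orthogonal polynomials whose Stieltjes function solves a Riccati
equation of Fuchsian type with $N$ finite singular points, and we move these
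points isomonodromically. For $N=3$ the recurrence coefficients of every such
family give solutions of \PVI, and the general solution is reached in this way.
For real equations we give the weight, and we decide from the monodromy whether
the norms of the polynomials are eventually positive. The main theorem holds for
all $N$, when the local exponents satisfy $\theta_j^2<1$, the exponent at
infinity is positive and the weight has no gaps. It is a necessary and sufficient
condition for the measure to exist and be positive throughout the real
deformation: the monodromy defines $N+1$ discs, which have to be tested three at
a time. For $N=3$ the same condition characterises the sequences of solutions of
\PVI\ without poles in $(0,1)$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Orthogonal Polynomials, Isomonodromy and Positivity}

A sequence of orthogonal polynomials is of Laguerre-Hahn class \cite{Mag84} when
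its Stieltjes function obeys an equation
\begin{equation}\label{ric}
A\,\partial_xf=Bf^2+Cf+D
\end{equation}
with polynomial coefficients. In the semi-classical case $B=0$ the weight is
explicit. It can be deformed by hand, and its positivity is evident at every
stage. The weight $x^\alpha(1-x)^\beta(x-t)^\mu$ leads in this way to special
solutions of the sixth Painlev\'e equation \cite{Mag95,DZ}.

Much less is known for $B\neq0$. The class is stable under rational spectral
transformations \cite{Zhe,KR} and its members of class zero have been listed, but
a general classification is open \cite{KMR}. Rebocho and Witte \cite{RW}
constructed Lax pairs for deformations of \eqref{ric}. Their main theorem derives
\PVI\ for one family, the first associated polynomials of the weight above, and
they raise the problem of recovering the weight from the Riccati equation. Since
no weight is given in advance, a further question arises: which deformations of
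\eqref{ric} are deformations of positive measures? The answer is the main subject
of this paper.

Two other lines of work are close to ours. Joshi, Kajiwara and Mazzocco
\cite{JKM} and Kajiwara, Mazzocco and Ohta \cite{KMO} showed that the entries in
the Hankel determinant formulae for generic solutions of P$_{\mathrm{II}}$,
P$_{\mathrm{IV}}$ and the Toda equation are generated by solutions of Riccati
equations. Theorem \ref{thm1} below is a Fuchsian counterpart, proved by standard
methods. Concerning real poles, Chen, Kuo and Lin \cite{CKL} proved that unitary
monodromy excludes them for one set of parameters of \PVI, and Desideri
\cite{Des} studied the regularity of the real Schlesinger families that occur in
the Plateau problem. Eremenko and Gabrielov \cite{EG} attached a chain of four
circles to a real solution of \PVI\ with real exponents. They gave an algorithm
which lists the points where the solution equals $0$, $1$, $t$ or $\infty$, and
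they described the solutions having no such points. Our discs are an oriented
version of their circles. The criterion in Theorem \ref{thm3} is in closed form,
allows imaginary exponents, and holds for any number of deformation variables.

Section \ref{sec2} contains the Lax pairs and the derivation of \PVI. Section
\ref{sec3} deals with weights and positivity, and Section \ref{sec4} records what
is left open.

\subsection{Main Results}

Throughout, $N\geq3$, the polynomials $A,B,C,D$ have no common zero, and
\begin{gather*}
A=\prod_{j=1}^N(x-t_j),\qquad \deg B,\ \deg D\leq N-2,\\
C=2\rho x^{N-1}+\text{lower terms},\qquad 2\rho\notin\{-1,-2,\dots\}.
\end{gather*}
The $t_j$ are distinct, $t_1=0$, $t_N=1$, and $t=(t_2,\dots,t_{N-1})$. For $N=3$
these are the degrees in \cite{RW}. Put $\sigma_3=\operatorname{diag}(1,-1)$ and
\begin{equation}\label{sys}
\cA=\frac1A\begin{bmatrix}C/2&D\\-B&-C/2\end{bmatrix}
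=\sum_{j=1}^N\frac{R_j}{x-t_j}=\frac{\rho\sigma_3}{x}+O(x^{-2}).
\end{equation}
The residues $R_j$ are non-zero, and we denote their eigenvalues by
$\pm\theta_j/2$. The system $\partial_xy=\cA y$ has a unique Frobenius solution
\begin{equation}\label{frob}
y=\begin{bmatrix}v\\u\end{bmatrix}
=x^{-\rho}\left(\begin{bmatrix}0\\1\end{bmatrix}+O(x^{-1})\right),
\qquad x\to\infty,
\end{equation}
and $f=v/u=\sum_{k\geq0}w_kx^{-k-1}$ is the only series of this form satisfying
\eqref{ric}. Let $\cL(x^k)=w_k$, $\Delta_n=\det[w_{i+j}]_{i,j=0}^{n-1}$ and
$h_n=\Delta_{n+1}/\Delta_n$. When no $\Delta_n$ vanishes, the monic orthogonal
polynomials satisfy $\cL(P_n^2)=h_n$ and
$xP_n=P_{n+1}+\beta_nP_n+\gamma_nP_{n-1}$, with $\gamma_n=h_n/h_{n-1}$.

A \emph{deformation} is a family of equations \eqref{ric}, analytic in $t$, which
satisfies the Schlesinger equations
\begin{equation}\label{schl}
\partial_j\cA=\partial_x\cB_j+[\cB_j,\cA],\qquad
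\cB_j=-\frac{R_j}{x-t_j},\qquad 1<j<N,
\end{equation}
where $\partial_j=\partial/\partial t_j$. Locally each equation lies in exactly
one deformation, along which $\rho$ and the $\theta_j$ are constant \cite{JM}.
Lemma \ref{rigid} shows that, apart from resonant and algebraic cases, this
agrees with the notion used in \cite{RW}.

For $N=3$ we have $(t_1,t_2,t_3)=(0,t,1)$. We write \PVI\ as
\begin{multline}\label{P6}
q''=\frac12\Big(\frac1q+\frac1{q-1}+\frac1{q-t}\Big)(q')^2
-\Big(\frac1t+\frac1{t-1}+\frac1{q-t}\Big)q'\\
+\frac{q(q-1)(q-t)}{2t^2(t-1)^2}\Big(\nu^2-\frac{\theta_1^2t}{q^2}
+\frac{\theta_3^2(t-1)}{(q-1)^2}+\frac{(1-\theta_2^2)t(t-1)}{(q-t)^2}\Big).
\end{multline}

\begin{theorem}\label{thm1}
Let $N=3$ and $\nu_n=2n+1+2\rho$. In any deformation for which $f$ is not
rational in $x$, no $\Delta_n$ vanishes identically, and for every $n\geq0$ the
function
\begin{align}
q_n&=t-\frac{t(t-1)}{\nu_n}\,\frac{d}{dt}\ln h_n\label{qh}\\
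&=\frac1{\nu_n}\Big((2n+1)(1+t)-\partial_xC(0)-2\sum_{k<n}\beta_k
-(\nu_n+1)\beta_n\Big)\label{qb}
\end{align}
solves \eqref{P6} with $\nu=\nu_n$. Conversely, if $\nu^2\neq0,1$, every solution
of \eqref{P6} is the function $q_0$ of a deformation (in which $f$ may be
rational).
\end{theorem}

\begin{remark}
The family of \cite{RW} is, up to a factor depending on $t$, the case
$2\rho=2+\alpha+\beta+\mu$, $(\theta_1,\theta_2,\theta_3)=(\alpha,\mu,\beta)$
obtained from the deformed Jacobi weight by one step of Lemma \ref{step}. Their
transcendent is our $q_{n+1}$, so that $\nu=2n+5+\alpha+\beta+\mu$. The arXiv
version of \cite{RW} states $\nu^2=1$, which needs correcting. As a check, take
the weight on $[0,1]$ and let $t\to\infty$. Then \eqref{qb} gives $q_{n+1}\sim kt$
with $k=1-\mu/\nu_{n+1}$, while the leading order of \eqref{P6} requires
$(k-1)^2\nu^2=\mu^2$.
\end{remark}

Now let the coefficients of \eqref{ric} be real, with $t$ in the simplex
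\[
\cT=\{0<t_2<\dots<t_{N-1}<1\}.
\]
Put $I_j=(t_j,t_{j+1})$ for $0\leq j\leq N$, where $t_0=-\infty$ and
$t_{N+1}=+\infty$. Solutions of $\partial_xy=\cA y$ are taken in the upper
half-plane $\HH$, and on the $I_j$ by continuity. For a vector write
$\langle(a,b)^T\rangle=\im(a\bar b)$. On a solution this is a multiple of the
Wronskian with its complex conjugate, so it is constant on each $I_j$. We define
\[
c_j=-\langle y\rangle|_{I_j}.
\]
The vector $x^\rho y$ is holomorphic off $[0,1]$ and real on $I_0\cup I_N$, so
$c_0=c_N=0$.

\begin{theorem}\label{thm2}
Let \eqref{ric} be real, with $t\in\cT$ and all $\Delta_n\neq0$. Then $h_n>0$ for
all large $n$ if and only if all $c_j\geq0$. If $h_n>0$ for every $n$, the
restriction of the orthogonality measure to $\RR\setminus\{t_1,\dots,t_N\}$ is
\begin{equation}\label{weight}
\sum_{j=1}^{N-1}\frac{c_j}{\pi|u(x)|^2}\,\mathbf 1_{I_j}(x)\,dx
-\sum_{u(\xi)=0}\frac{A(\xi)}{B(\xi)}\,\delta_\xi .
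\end{equation}
\end{theorem}

Formula \eqref{weight} extends the form of the weight familiar for associated
polynomials \cite{Nev,Wim}. It shows that $c_1,\dots,c_{N-1}>0$ whenever the
measure is positive and its support contains $[0,1]$. We call a real equation
\emph{admissible} if
\[
\rho>0,\qquad \theta_1^2,\dots,\theta_N^2<1,\qquad c_1,\dots,c_{N-1}>0 .
\]
Imaginary $\theta_j$ are allowed. Choose a second solution
$\tilde y=(\tilde v,\tilde u)^T$ such that $Y=(\tilde y,y)$ has determinant $1$,
and set
\begin{equation}\label{discs}
K_j=\{z\in\CC:\ \langle\tilde y-zy\rangle|_{I_j}\geq0\},\qquad0\leq j\leq N.
\end{equation}
We shall see that these sets form a \emph{chain}, in the following sense:
$K_1,\dots,K_{N-1}$ are closed discs,
\[
K_0=\{\im(e^{-2\pi i\rho}z)\geq b_0\},\qquad K_N=\{\im z\geq b_N\}
\]
are half-planes, and consecutive members are distinct and have overlapping
interiors. Another choice of $\tilde y$ translates the chain, so we identify
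translates. The chain is constant in a deformation.

Let $[a,b]=\im(\bar ab)$ for complex $a,b$. An ordered triple of convex sets
$(K,K',K'')$ is \emph{positively linked} if there are points
\begin{equation}\label{link}
z_1\in K'\cap K'',\quad z_2\in K''\cap K,\quad z_3\in K\cap K'
\quad\text{with}\quad[z_2-z_1,z_3-z_1]\geq0 .
\end{equation}
In words, the sets have a common point or they surround a hole in anticlockwise
order. The following is our main result.

\begin{theorem}\label{thm3}
For an admissible equation, given at one point of $\cT$, the following are
equivalent.
\begin{itemize}
\item[(a)] $(K_i,K_j,K_k)$ is positively linked whenever $i<j<k$ and
$(i,k)\neq(0,N)$.
\item[(b)] The deformation extends analytically to all of $\cT$, and
$\Delta_n(t)>0$ for all $n$ and all $t\in\cT$. That is, $f(\cdot,t)$ is always
the Stieltjes transform of a positive measure.
\end{itemize}
When $N=3$ they are also equivalent to each of the following.
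\begin{itemize}
\item[(c)] None of the functions $q_n$, $n\geq0$, has a pole in $(0,1)$.
\item[(d)] Only finitely many of the $q_n$ have a pole in $(0,1)$.
\end{itemize}
An admissible equation is determined by $\rho$, $t$ and its chain. Every chain
which satisfies \textup{(a)}, and whose boundaries have no common point, occurs.
\end{theorem}

\begin{corollary}\label{cor}
For an admissible equation with $N=3$ and $|\re\theta_2|+|\re\theta_j|\leq1$ for
$j=1,3$, conditions \textup{(a)--(d)} hold if and only if the monodromy matrices
of \eqref{sys} around $[0,t]$ and around $[t,1]$ both have trace at least $-2$.
\end{corollary}

\begin{remark}
Chains with a common interior point satisfy \textup{(a)}. Hence, for each
$\rho>0$, statement \textup{(b)} holds on a non-empty open set of real equations.
In contrast, semi-classical equations and their associated equations have
reducible monodromy, which forces a relation
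$2\rho\pm\theta_1\pm\dots\pm\theta_N\in2\mathbb Z$.
\end{remark}

\section{Lax Pairs and the Painlev\'e Equation}\label{sec2}

\subsection{The Continued Fraction as a Gauge Transformation}

In a deformation, $\partial_jy-\cB_jy$ solves the system \eqref{sys} and is
$x^{-\rho-1}$ times a power series in $1/x$. It vanishes, because $2\rho$ is not
a negative integer. Thus $\partial_jy=\cB_jy$, and the first component gives
\begin{equation}\label{dw}
\partial_jw_0=-D(t_j)/\partial_xA(t_j).
\end{equation}
The next lemma is the classical method of Laguerre (see \cite{Mag84,RW}), written
as a Schlesinger transformation.

\begin{lemma}\label{step}
Suppose $\Delta_1,\dots,\Delta_n\neq0$, and put $y_0=y$ and
\[
y_{k+1}=\begin{bmatrix}v_{k+1}\\u_{k+1}\end{bmatrix}=T_ky_k,\qquad
T_k=\begin{bmatrix}x-\beta_k&-h_k\\1/h_k&0\end{bmatrix},\qquad k<n.
\]
Then $y_n$ is the solution \eqref{frob} of a system $\cA_n$ of the form
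\eqref{sys}, with polynomials $A,B_n,C_n,D_n$, the same $\theta_j$, and $\rho+n$
in place of $\rho$. The function $f_n=v_n/u_n$ has norms $h_n,h_{n+1},\dots$, and
$B_n=D_{n-1}/h_{n-1}^2$. If $\cA$ is a deformation, so is $\cA_n$.
\end{lemma}

\begin{proof}
It is enough to make one step. Since $(x-\beta_0)f-h_0=O(x^{-2})$, the vector
$y_1$ has the form \eqref{frob} with exponent $\rho+1$. Also
$f=h_0/(x-\beta_0-f_1/h_0)$ is the first step of the Jacobi continued fraction,
which identifies the norms of $f_1$.

As $\det T_0=1$, the matrix $\cA_1=(\partial_xT_0+T_0\cA)T_0^{-1}$ is rational
and traceless. Its finite poles are simple, with residues conjugate to the $R_j$.
Its $(2,1)$ entry is $-D/(h_0^2A)=O(x^{-2})$. The second row of
$\partial_xy_1=\cA_1y_1$ now shows that the $(2,2)$ entry is
$-(\rho+1)/x+O(x^{-2})$, and the first row then shows that the $(1,2)$ entry is
$O(x^{-2})$.

Similarly, $(\partial_jT_0+T_0\cB_j)T_0^{-1}$ is traceless with $(2,1)$ entry
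$O(x^{-1})$, and the equation for $\partial_jy_1$ shows that all its entries are
$O(x^{-1})$. Its only pole is at $t_j$, with residue opposite to that of $\cA_1$.
So \eqref{schl} holds for $\cA_1$.
\end{proof}

\subsection{Riccati Equations in the Deformation Variables}

The relation $\partial_jy=\cB_jy$ gives a Riccati equation for $f$ in each $t_j$.
In \cite{RW} the existence of such an equation is the starting point. The
following converse reconciles the two definitions and is not used later.

\begin{lemma}\label{rigid}
Consider an analytic family of equations \eqref{ric} in which $\rho\neq0$, no
$\theta_j$ is a non-zero integer, and $f$ is not algebraic in $x$. Suppose that
$\partial_jf=\hat B_jf^2+\hat C_jf+\hat D_j$ for $1<j<N$, with coefficients
rational in $x$. Then, locally, the family becomes a deformation after $f$ is
multiplied by a non-vanishing function of $t$.
\end{lemma}

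\begin{proof}
Write the traceless matrix of the $j$th equation, formed as in \eqref{sys}, as
$\cB_j+X$. Cross-differentiation gives a quadratic equation for $f$, whose
coefficients must vanish (this step is from \cite{RW}). Hence
\[
\partial_xX+[X,\cA]=\partial_j\cA-\partial_x\cB_j-[\cB_j,\cA].
\]
The right side has at most simple poles, at the $t_l$, and equals
$(\partial_j\rho)\sigma_3/x+O(x^{-2})$ at infinity. A finite pole of $X$ of order
$k$ could therefore only lie at some $t_l$, with $k=\pm\theta_l$. So $X$ is a
polynomial.

Let $X_kx^k$ be its leading term. Since $f$ and $\partial_jf$ are $O(x^{-1})$, we
have $(X_k)_{12}=0$. If $k\geq1$, then $kX_k+\rho[X_k,\sigma_3]=0$, which forces
$X_k=0$ because $k+2\rho\neq0$. Thus $X$ is constant, and
$\rho[X,\sigma_3]=(\partial_j\rho)\sigma_3$ gives $X=\xi_j(t)\sigma_3$. The
compatibility of the equations in $t_j$ and $t_l$, read at $x=\infty$, says that
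$\sum\xi_j\,dt_j$ is closed. Multiplying $f$ by $\exp(-2\int\sum\xi_j\,dt_j)$
removes all the $\xi_j$.
\end{proof}

\subsection{Derivation of the General Solution of \PVI}

We use the following result of Jimbo and Miwa \cite[Appendix C]{JM}. Suppose that
$N=3$, that \eqref{schl} holds, and that $D$ has degree one, with a zero $q$ which
is not identically $0$, $1$ or $t$. Then $q$ solves \eqref{P6} with
$\nu=2\rho+1$. We also note that the $(1,2)$ entry of \eqref{schl} at $x=q$ reads
\begin{equation}\label{dq}
t(t-1)q'=q(q-1)+C(q).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose $\Delta_1,\dots,\Delta_n\not\equiv0$. By the Riccati equation for $f_n$,
the coefficient of $x$ in $D_n$ is $-\nu_nh_n$. If $h_n\equiv0$, then $D_n$ is
constant in $x$ and vanishes at $x=t$ by \eqref{dw}. Then $f_n=0$ and $f$ is
rational. Hence no $\Delta_n$ vanishes identically.

We have $C_n/(2A)=-\partial_x\ln u_n+O(x^{-3})$, $u_{n+1}=u_nf_n/h_n$ and
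$f_n=h_n(x^{-1}+\beta_nx^{-2}+\cdots)$. Therefore
\[
C_{n+1}-C_n=2x^2+2(\beta_n-1-t)x+O(1),
\]
and the Riccati equation gives
\[
D_n/h_n=-\nu_nx+1+t-\partial_xC_n(0)-(\nu_n+1)\beta_n .
\]
Thus $D_n=-\nu_nh_n(x-q_n)$ with $q_n$ as in \eqref{qb}, and \eqref{dw} yields
\eqref{qh}.

Next we exclude $q_n\equiv t_j$. The residues of $\cA_n$ satisfy
$R_j'=[Z_j,R_j]$, where
\[
Z_1=\frac{R_2}t,\qquad Z_2=\frac{R_1}t+\frac{R_3}{t-1},\qquad Z_3=\frac{R_2}{t-1}.
\]
If $q_n\equiv t_j$, then $(R_j)_{12}\equiv0$ and $(Z_j)_{12}\neq0$. The $(1,2)$
entry of the equation shows that the diagonal of $R_j$ vanishes, and the $(1,1)$
entry then gives $R_j=0$, a contradiction. So the result of Jimbo and Miwa
applies.

For the converse, choose the sign of $\nu$ so that $\re\nu\geq0$, and put
$2\rho=\nu-1$. Then $2\rho\notin\{0,-1,-2,\dots\}$. Fix $t$ at which the given
solution $q$ differs from $0,1,t,\infty$. Set $D=x-q$ and let \eqref{dq}
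prescribe the value $C(q)$. Let $V$ be the polynomial of degree at most two with
$V(t_j)=\theta_j^2(\partial_xA(t_j))^2$, and choose $e$ so that
\[
C^2-V-(4\rho^2x+e)A
\]
vanishes at $x=q$. Since $\rho\neq0$, the linear coefficient of $C$ can be chosen
so that this polynomial has degree at most two. The constant coefficient is then
fixed by $C(q)$. The polynomial now equals $4BD$ with $\deg B\leq1$, and the
resulting equation \eqref{ric} has the required exponents. Its deformation gives
a solution $q_0$ of \eqref{P6} with the same Cauchy data as $q$.
\end{proof}

\begin{remark}
By \eqref{dq}, the momentum conjugate to $q_n$ for Okamoto's Hamiltonian
\cite{Oka} is
\[
p_n=\frac{C_n(q_n)}{2A(q_n)}+\sum_{j=1}^3\frac{\theta_j}{2(q_n-t_j)},
\]
which extends the expression found in \cite{RW}.
\end{remark}

\section{Real Equations and Positive Measures}\label{sec3}

\subsection{The Weight}

The proof of sufficiency below counts negative squares, in the manner of Krein
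and Langer \cite{KL}.

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that all $h_n>0$. By Hamburger's theorem and the convergence of its
series, $f$ is the Stieltjes transform of a positive measure with compact
support. On $I_j$ we have $\im f=-c_j/|u|^2$, so $c_j\geq0$. If $c_j>0$, then $u$
has no zero on $I_j$ and Stieltjes inversion gives the density in \eqref{weight}.
If $c_j=0$, then $f$ is real and meromorphic on $I_j$. Its poles are the zeros of
$u$ and must be simple, with residue $v/\partial_xu=-A/B$. This proves
\eqref{weight}. If $h_k>0$ only for $k\geq n$, we apply the same argument to
$f_n$. The $c_j$ are unchanged, because $T_k(x)\in SL_2(\RR)$ for real $x$.

Conversely, let all $c_j\geq0$, and consider a small half-disc in $\HH$ centred
at $t_j$. If $\theta_j^2\geq0$, the local expansion of $u$ has a leading term
$b(x-t_j)^a\ln^k(x-t_j)$ with $b\neq0$, $a\in\RR$ and $k\in\{0,1\}$. So $f$ has no
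poles in the punctured closed half-disc and grows at most like a power.

If $\theta_j^2<0$, write $x=t_j+re^{i\phi}$. Then
\[
\partial_\phi\langle y\rangle=(R_j)_{12}|u|^2+2(R_j)_{11}\re(v\bar u)
-(R_j)_{21}|v|^2+O(r)\|y\|^2 .
\]
The Hermitian form on the right is definite, since $\det R_j>0$. For small $r$
the function $\langle y\rangle$ is thus strictly monotone in $\phi$, and it is
non-positive at $\phi=0,\pi$. Hence $f$ is holomorphic with $\im f<0$ in the
half-disc. By the Herglotz representation it differs near $t_j$ from the
Stieltjes transform of a positive measure by a real analytic function.

Outside these half-discs $f$ has finitely many poles in $\overline\HH$. Let $Q$
be a non-zero real polynomial vanishing to high order at these poles and at the
$t_j$. Then $Q^2f$ is a polynomial plus the Stieltjes transform of a positive
measure with compact support, so $\cL(Q^2P^2)\geq0$ for all real polynomials $P$.
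The span of those $P_n$ for which $h_n<0$ therefore meets $Q\,\RR[x]$ only in $0$.
So at most $\deg Q$ of the $h_n$ are negative.
\end{proof}

\subsection{The Chain of Discs and its Riemann-Hilbert Problem}

For $M\in SL_2(\CC)$ put $K(M)=\{z:\langle M(1,-z)^T\rangle\geq0\}$. This is the
finite part of the preimage of $\overline\HH$ under a M\"obius map, and
$K(M)=K(M')$ exactly when $M'M^{-1}\in SL_2(\RR)$.

Let $c=-\langle M(0,1)^T\rangle$, and let $\psi=(\psi_1,\psi_2)=\ell M$, where
$\ell$ is a real row and $\psi_2\neq0$. After multiplying $M$ on the left by an
element of $SL_2(\RR)$ we may take $\psi$ as its first row. Substitution then
gives
\begin{equation}\label{K}
K(M)=\big\{\psi_1/\psi_2+\eta:\ \im(\eta\psi_2^2)\geq c\,|\psi_2\eta|^2\big\}.
\end{equation}
This is a disc of radius $1/(2c)$ if $c>0$, and a half-plane if $c=0$.

For $G=M'M^{-1}$, the number $\frac12\tr(\bar G^{-1}G)$ is the classical inversive
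product of $K(M)$ and $K(M')$. For discs of radii $r,r'$ with centres at distance
$d$ it is
\begin{equation}\label{inv}
\tfrac12\tr(\bar G^{-1}G)=1+\frac{(r-r')^2-d^2}{2rr'},
\end{equation}
and the limiting formula holds for a disc and a half-plane. It is at least $-1$
exactly when the sets meet, and exceeds $-1$ exactly when their interiors do. If
the boundaries meet, it is the cosine of the angle between the inward normals.

\begin{lemma}\label{chain}
For an admissible equation, $Y=(I+o(1))x^{\rho\sigma_3}$ at infinity, and
$Y=O(|x-t_j|^{-\kappa})$ at each $t_j$ for some $0<\kappa<\frac12$. The sets
\eqref{discs} form a chain. It does not change under deformation within $\cT$,
nor on passing from $f$ to $f_n$.
\end{lemma}

\begin{proof}
From $\partial_x(\tilde u/u)=-B/(Au^2)=O(|x|^{2\rho-2})$ and $\rho>0$ we get
$\tilde uu\to0$. Together with $\tilde v=(1+\tilde uv)/u$ this gives the behaviour
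at infinity. Since $\theta_j^2<1$, we have $Y=E_j(x)(x-t_j)^{R_j}M_j$ near $t_j$,
where $E_j$ is real analytic, $E_j(t_j)=I$ and $M_j\in SL_2(\CC)$. The bound at
$t_j$ follows.

For $x\in I_j$ we have $K_j=K(Y(x))$. So \eqref{K} gives the shape of each $K_j$,
since $\psi_2$ is real on $I_N$ and lies in $e^{-i\pi\rho}\RR$ on $I_0$. Moreover
$K_j=K(M_j)$ and $K_{j-1}=K(e^{i\pi R_j}M_j)$. These are distinct because
$e^{2\pi iR_j}\neq I$, and their inversive product is $\cos\pi\theta_j>-1$.

Finally, we may continue $Y$ in $t$ by $\partial_jY=\cB_jY$. For real $x$ this
multiplies $Y$ on the left by an element of $SL_2(\RR)$, as does each $T_k$.
\end{proof}

We turn to the inverse problem. Fix $\rho>0$, a chain, and $t\in\cT$. Choose
$M_j$ with $K(M_j)=K_j$, and put $G=M_{j-1}M_j^{-1}$ and $W=\bar G^{-1}G$. Then
$\bar W=W^{-1}\neq I$ and $\tr W>-2$. With the principal logarithm,
$L_j=(2\pi i)^{-1}\ln W$ is therefore real, traceless and non-zero, and its
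eigenvalues have real part in $(-\frac12,\frac12)$. Also $Ge^{-i\pi L_j}$ is real.
In $\HH$ define the local models
\[
\Psi_j=(x-t_j)^{L_j}M_j\quad(1\leq j\leq N),\qquad
\Psi_\infty=x^{\rho\sigma_3}\begin{bmatrix}1&0\\b+e\ln x&1\end{bmatrix}.
\]
If $2\rho\notin\mathbb Z$ we take $e=0$ and $b\in\partial K_0\cap\partial K_N$.
Otherwise we take $b\in\partial K_N$ and $e\in\RR$ with $b+i\pi e\in\partial K_0$.

Assign to $\Psi_j$ the arc $I_{j-1}\cup\{t_j\}\cup I_j$, and to $\Psi_\infty$ the
arc $I_N\cup\{\infty\}\cup I_0$. By construction $K(\Psi_a(x))=K_l$ whenever
$x\in I_l$ lies on the arc of $\Psi_a$. A \emph{null vector} is a non-zero row
$\psi$, holomorphic in $\HH$, such that each $\psi\Psi_a^{-1}$ extends
holomorphically across its arc and is real there, and $\psi\Psi_\infty^{-1}$
vanishes at infinity.

\begin{lemma}\label{RH}
An admissible equation with given $\rho$, $t$ and chain exists if and only if
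there is no null vector. It is then unique.
\end{lemma}

\begin{proof}
Let $Y$ belong to such an equation and let $\psi$ be a null vector. Then
$\psi Y^{-1}$ is real on every $I_j$, is $O(|x-t_j|^{-2\kappa})$ with $2\kappa<1$,
and tends to $0$ at infinity. It vanishes by reflection and Liouville's theorem,
which is a contradiction. If $Y^*$ belongs to a second such equation, the same
argument applied to $Y^*Y^{-1}-I$ gives $Y^*=Y$.

For existence, consider rows of the form $\ell(x)\Psi_a(x)$ above the arc of
$\Psi_a$ and $\ell(x)\overline{\Psi_a(\bar x)}$ below it, with $\ell$ holomorphic
across the arc. The matrices $\Psi_a\Psi_{a'}^{-1}$ are real and unimodular where
the arcs overlap. Hence these rows, together with all holomorphic rows off the
real axis, are the local sections of a rank two bundle on the sphere with trivial
determinant. The involution $\psi(x)\mapsto\overline{\psi(\bar x)}$ acts on its
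sections.

By the Birkhoff-Grothendieck theorem the bundle is
$\mathcal O(k)\oplus\mathcal O(-k)$ with $k\geq0$. If $k>0$, there is a non-zero
section vanishing at infinity. It can be chosen invariant under the involution,
and is then a null vector. So $k=0$, and there is a unique matrix $Y$ of sections
with $Y\Psi_\infty^{-1}=I$ at infinity. It is invariant by uniqueness, and
$\det Y=1$.

The matrix $\cA=(\partial_xY)Y^{-1}$ is then real, rational and traceless. It has
simple poles at the $t_j$, with residues conjugate to the $L_j$, and equals
$\rho\sigma_3/x+O(x^{-2})$ at infinity. The second column of $Y$ is \eqref{frob},
and $K(Y(x))=K_j$ on $I_j$. This is the required equation.
\end{proof}

\subsection{The Fundamental Inequality}

The support function of a convex set $K$ is taken to be
$s(a)=\sup_{z\in K}\im(za)$. Let $s_j$ be that of $K_j$, and put
\[
S_t(g)=\sum_{j=0}^N\int_{I_j}s_j(g(x))\,dx .
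\]
If $K(M)=K_j$ and $\psi=\ell M$ with $\ell$ real, then \eqref{K} shows that
\begin{equation}\label{supp}
s_j(-\psi_2^2)=-\im(\psi_1\psi_2).
\end{equation}
For $\psi_2\neq0$ the supremum is attained at $\psi_1/\psi_2\in\partial K_j$. Our
aim is to prove that (a) implies $S_t(-\psi_2^2)\geq0$. We do so by decomposing
the image of a primitive of $-\psi_2^2$ into triangles.

\subsubsection{Triangles}
We call $(a_1,a_2,a_3)$ a \emph{positive triangle} if $a_1+a_2+a_3=0$ and
$[a_1,a_2]>0$.

\begin{lemma}\label{tri}
Let three closed convex sets meet pairwise, at least two of them being compact,
and let $s^{(1)},s^{(2)},s^{(3)}$ be their support functions. They are positively
linked if and only if $\sum_ms^{(m)}(a_m)\geq0$ for every positive triangle.
\end{lemma}

\begin{proof}
Let $z_1,z_2,z_3$ be any points of the pairwise intersections, numbered as in
\eqref{link}. Suppose that $\sum a_m=0$ and $\delta=-\sum s^{(m)}(a_m)>0$. The
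matrix with entries $\im(z_la_m)-s^{(m)}(a_m)$ has non-positive off-diagonal
entries, and each row has sum $\delta$. It is strictly diagonally dominant with
positive diagonal, so its determinant is positive. It is also the product of the
matrix with rows $(1,\re z_l,\im z_l)$ and the matrix with columns
$(-s^{(m)}(a_m),\im a_m,\re a_m)^T$. Hence
\begin{equation}\label{det}
[z_2-z_1,z_3-z_1]\,[a_1,a_2]<0 .
\end{equation}
This proves the inequality for positively linked sets.

If the sets are not positively linked, they have no common point. The closed
convex set of pairs $(z-z'',z'-z'')$, with $z,z',z''$ in the three sets, then
misses the origin of $\CC^2$. Separating it from the origin gives $a_m$ as above.
The first factor in \eqref{det} is negative, so the $a_m$ form a positive
triangle.
\end{proof}

\subsubsection{Flat Polygons}
A \emph{flat polygon} is a closed topological disc with a Euclidean metric,
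non-singular in the interior and bounded by $m$ straight edges. Its angles
$\Phi_k>0$ may be arbitrarily large. Developing it into the plane gives edge
vectors $a_1,\dots,a_m$, in anticlockwise order, with sum zero. We choose their
arguments so that $\omega_{k+1}=\omega_k+\pi-\Phi_k$. By the Gauss-Bonnet formula
$\omega_{k+m}=\omega_k+2\pi$.

A \emph{relation} is a vector $\lambda\in[0,\infty)^m$ with $\sum\lambda_ka_k=0$.
It is \emph{elementary} if its support has two or three elements, along which
$\omega_k$ increases strictly, and by less than $2\pi$ in total. This notion is
invariant under cyclic renumbering. With two elements the arguments differ by
$\pi$. With three, the vectors $\lambda_ka_k$ form a positive triangle.

The next lemma extends the classical fact that a convex polygon is a Minkowski
sum of triangles and segments.

\begin{lemma}\label{poly}
For any flat polygon, $(1,\dots,1)$ is a sum of elementary relations.
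\end{lemma}

\begin{proof}
At least three angles are smaller than $\pi$, by Gauss-Bonnet. In particular the
case $m=3$ is clear. We use induction on $m$.

If $m\geq4$, take three such vertices and any fourth vertex. The fourth is
separated along the boundary from one of the three by the other two. A shortest
path joining this separated pair consists of edges and interior diagonals, and it
cannot pass through a vertex of angle less than $\pi$. So it contains a diagonal.
Cutting repeatedly along diagonals triangulates the polygon, and some triangle has
two consecutive edges on the boundary. We number these as $a_1,a_2$.

Removing this triangle leaves a flat polygon with edges $d=a_1+a_2,a_3,\dots,a_m$,
in which $\omega_3,\dots,\omega_m$ are unchanged. Rotate so that $d$ has argument
$0$. Then
\[
\omega_1<0<\omega_2<\omega_1+\pi .
\]
Decompose the smaller polygon. Its elementary relations which do not involve $d$
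remain elementary. One which involves $d$ has support $\{d\}\cup J$, where either
$J=\{k\}$ with $\omega_k=\pi$, or $J=\{k,l\}$ with
$0<\omega_k<\pi<\omega_l<\omega_k+\pi$. It gives a relation supported on
$\{1,2\}\cup J$. This is a sum of relations with minimal support, each having two
or three elements. We check that all of these are elementary. Below, $i$ denotes
$1$ or $2$.

\begin{itemize}
\item A support of size two is $\{i,k\}$ with $k\in J$. Here $\omega_k-\omega_i$
lies in $(-\pi,3\pi)$ and equals $\pi$ modulo $2\pi$. So it equals $\pi$.
\item For a support $\{1,2,k\}$ with $k\in J$, the argument $\omega_k$ lies in
$(\omega_1+\pi,\omega_2+\pi)$ modulo $2\pi$. Both $\omega_k$ and this interval lie
in $(0,2\pi)$, so $\omega_k$ lies in the interval. Hence
$\omega_1<\omega_2<\omega_k<\omega_1+2\pi$.
\item For a support $\{i,k,l\}$, the argument $\omega_i$ lies in
$(\omega_k-\pi,\omega_l-\pi)$ modulo $2\pi$. Both lie in $(-\pi,\pi)$, so
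$\omega_i$ lies in the interval. Hence
$\omega_i<\omega_k<\omega_l<\omega_i+2\pi$.\qedhere
\end{itemize}
\end{proof}

\subsubsection{Holomorphic Functions}
Assume (a), and fix points as in \eqref{link} for each triple occurring in it. We
call them \emph{witnesses}. Let $K_j^*$ be the convex hull of the witnesses lying
in $K_j$. These compact sets also satisfy (a). They define support functions
$s_j^*\leq s_j$ and a functional $S_t^*\leq S_t$.

\begin{lemma}\label{ineq}
Let $\phi$ be holomorphic in $\HH$, continuous up to each $I_j$, and
$O(|x-t_j|^{-\kappa})$ at each $t_j$, with $\kappa<\frac12$. Suppose that
$x^\rho\phi$ extends holomorphically across $I_N\cup\{\infty\}\cup I_0$, is real
there and vanishes at infinity. Then $S_t^*(-\phi^2)\geq0$.
\end{lemma}

\begin{proof}
We may assume $\phi\not\equiv0$. The map $x=-(1-\xi)^2/(4\xi)$ takes the upper
half $U$ of the unit disc onto $\HH$. It takes $(0,1)$ to $I_0$, the semicircle to
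$[0,1]$, and $(-1,0)$ to $I_N$. We label by $j$ the part of $\partial U$
corresponding to $I_j$. Then
\[
-\phi^2dx=-e^{-2\pi i\rho}\xi^{2\rho}F(\xi)\,d\xi ,
\]
where $F$ is holomorphic in the unit disc and non-negative on $(-1,1)$. It is
continuous up to the circle, except for finitely many singularities bounded by
integrable powers. We regard $S_t^*$ as a functional of such $F$.

This functional is continuous in $L^1(\partial U)$, since the $s_j^*$ are
Lipschitz. Replacing $F(\xi)$ by $F(r\xi)$ with $r\uparrow1$, we may assume that
$F$ is holomorphic on the closed disc. If $F$ vanishes at a point of $U$ with
image $x_0$, write
\[
F=\frac{(x-\re x_0)^2}{(x-x_0)(x-\bar x_0)}\,F
+\frac{(\im x_0)^2}{(x-x_0)(x-\bar x_0)}\,F .
\]
Both terms are of the same kind as $F$ and have one zero fewer in $U$. The two
multipliers are non-negative on $\partial U$, so $S_t^*$ is additive on this sum.
(The device is that of de Leeuw and Rudin \cite{dLR}.) We may therefore assume
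that $F$ has no zeros in $U$ and, after another dilation, none on the closed
semicircle.

The metric $|\xi^{2\rho}F\,d\xi|$ is now flat and non-singular in $U$. The diameter
consists of straight edges, meeting at $0$ and at the zeros of $F$. All the angles
at these points exceed $\pi$; at $0$ the angle is at least $(2\rho+1)\pi$.
Subdivide the semicircle finely, including the points where the label changes, and
replace each small arc by its geodesic chord. We obtain a flat polygon. Number its
edges starting from $\xi=0$, so that their labels $j(k)$ are non-decreasing from
$0$ to $N$. The vector $a_k$ is the integral of the above differential over the
corresponding arc. By sublinearity,
\[
S_t^*\geq\sum_ks^*_{j(k)}(a_k).
\]

By Lemma \ref{poly} it remains to show that
$\sum_ks^*_{j(k)}(\lambda_ka_k)\geq0$ for each elementary relation. If $j(k)=0$
and $j(l)=N$, the angles along the diameter give $\omega_l>\omega_k+2\pi$. So an
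elementary relation never carries both labels $0$ and $N$. If it carries three
distinct labels, Lemma \ref{tri} applies. Otherwise the sets $K_j^*$ concerned
have a common point $z$, since every pair other than $(0,N)$ belongs to a triple
in (a). The sum is then at least $\im(z\sum\lambda_ka_k)=0$.
\end{proof}

\subsection{Derivation of the Positivity Criterion}

Sufficiency follows the pattern of a vanishing lemma for Riemann-Hilbert problems
\cite{Zho}, with Lemma \ref{ineq} in place of pointwise positivity. Necessity uses
the duality familiar from Nehari's problem \cite{Neh}.

\begin{proof}[Proof of Theorem \ref{thm3}]
\emph{Null vectors.} Let a chain satisfy (a), and let $\psi$ be a null vector at
some $t\in\cT$. On $I_1$ the entries of the second column of $\Psi_1$ are
independent over $\RR$, because $K_1$ is a disc. So $\psi_2\not\equiv0$. The
product $\psi_1\psi_2$ has integrable singularities and is $O(x^{-2})$ at
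infinity, so its integral over $\RR$ vanishes. By \eqref{supp} and Lemma
\ref{ineq},
\[
0=S_t(-\psi_2^2)\geq S_t^*(-\psi_2^2)\geq0 .
\]
Thus $s_1(-\psi_2^2)=s_1^*(-\psi_2^2)$ on $I_1$. A non-zero linear function
attains its maximum over a disc at only one point, so on $I_1$ the values of
$\psi_1/\psi_2$ are witnesses. There are finitely many of these. Hence
$\psi=\psi_2\cdot(z,1)$ for a constant $z$, which lies on every $\partial K_j$.
With Lemma \ref{RH}, this proves the last two assertions of the theorem.

We claim that in this exceptional case there is a null vector at every other
point $t^0\in\cT$. By \eqref{K}, the direction of $\psi_2^2$ on $I_j$ is fixed by
the normal to $K_j$ at $z$. Reflection and the growth bounds give
$\psi_2=P(x)\prod_j(x-t_j)^{e_j}$, with real $e_j$ and a real polynomial $P$ not
vanishing at any $t_j$. Put $\psi^0=\prod_j(x-t_j^0)^{e_j}\cdot(z,1)$. Near
$t_j^0$ this is $\psi(x-t_j^0+t_j)$ times a real analytic function. Near infinity
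it is $\psi$ times a real function holomorphic at infinity. So $\psi^0$ is a null
vector at $t^0$.

\emph{(a) implies (b).} By Lemma \ref{RH} there is no null vector at the point
where the equation is given. By the claim there is none at any $t\in\cT$. Each $t$
therefore carries a unique admissible equation with the given $\rho$ and chain.
Local deformations preserve these data, so these equations form a single
deformation on $\cT$.

Let $P$ be a real polynomial, let $\Pi$ be the polynomial part of $Pf$, and put
$\varepsilon=Pf-\Pi$ and $\psi=(P,-\Pi)Y$. Then
\[
\psi_2=u\varepsilon,\qquad
\psi_1\psi_2=P\varepsilon+\tilde uu\,\varepsilon^2=P\varepsilon+O(x^{-2}).
\]
The Laurent series of $P\varepsilon$ is real, and its coefficient of $1/x$ is
$\cL(P^2)$. Integrate $\psi_1\psi_2$ around a large half-disc and take imaginary
parts. By \eqref{supp} and Lemma \ref{ineq},
\[
\pi\cL(P^2)=-\int_\RR\im(\psi_1\psi_2)\,dx=S_t(-\psi_2^2)\geq0 .
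\]
So $f$ is the Stieltjes transform of a positive measure. Its support is infinite
because $c_1>0$, and hence all $\Delta_n>0$.

\emph{(b) implies (a).} Under (b) we have $\langle y\rangle\leq0$ in $\HH$, so
$|v-iu|\geq\|y\|\geq1/\|\tilde y\|$. Hence
\[
\zeta=\frac{\tilde v-i\tilde u}{v-iu}
\]
is holomorphic in $\HH$ and $|\zeta|\leq\sqrt2\,\|\tilde y\|^2$. The components of
$\tilde y-\zeta y$ have ratio $i$, so $\zeta(I_j)\subset K_j$.

Let $g$ be holomorphic in $\HH$ and $O(|x|^{-1-2\rho-\epsilon})$ at infinity, for
some $\epsilon>0$. Suppose it is continuous up to $\RR$, apart from finitely many
integrable power singularities different from the $t_j$. Lemma \ref{chain} and
Cauchy's theorem give
\begin{equation}\label{dual}
S_t(g)\geq\im\int_\RR\zeta g\,dx=0 .
\end{equation}
This holds for all $t\in\cT$. By an affine change of $x$ it holds for arbitrary
real break points $t_1<\dots<t_N$.

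Suppose that (a) fails. Then there are indices $i\leq j\leq k$, with $0<j<N$ and
$(i,k)\neq(0,N)$, and a positive triangle such that
\begin{equation}\label{viol}
s_i(a_1)+s_j(a_2)+s_k(a_3)<0 .
\end{equation}
If the sets of the offending triple meet pairwise, this is Lemma \ref{tri}. If two
of them, $K_i$ and $K_k$, are disjoint, then $s_i(a)+s_k(-a)<0$ for some $a$. At
least one of the two is a disc, and we call its index $j$. Splitting its vector
into two nearly equal parts produces a thin positive triangle satisfying
\eqref{viol}.

Let $g_0$ be the derivative of the conformal map of $\HH$ onto this triangle which
takes $(-\infty,-1)$, $(-1,1)$, $(1,\infty)$ to the sides $a_1,a_2,a_3$. The
function
\[
\Gamma(x)=\frac2{\sqrt{1-x}+\sqrt{1-2x}}
\]
is bounded and holomorphic off $[\frac12,\infty)$, with $\Gamma(0)=1$. It is
positive for $x<\frac12$, has argument $\pm\pi/2$ on the two sides of
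$(1,\infty)$, and is $O(|x|^{-1/2})$. For large $\Lambda$ put
\[
g(x)=g_0(x)\,\Gamma(x/\Lambda)^{r_+}\,\Gamma(-x/\Lambda)^{r_-}.
\]
If $k=N$ we take $r_+=0$. Otherwise we take $r_+\geq4\rho$ such that $g(x)<0$ for
$x>\Lambda$, which makes $s_N(g)$ finite there. Likewise $r_-=0$ if $i=0$, and
otherwise $r_-\geq4\rho$ is chosen to make $s_0(g)$ finite for $x<-\Lambda$. These
exponents do not depend on $\Lambda$. At least one is non-zero, so $g$ has the
decay needed in \eqref{dual}. Choose increasing break points with
\begin{gather*}
t_1,\dots,t_i<-\Lambda,\qquad t_{i+1},\dots,t_j\in(-1-\Lambda^{-1},-1),\\
t_{j+1},\dots,t_k\in(1,1+\Lambda^{-1}),\qquad t_{k+1},\dots,t_N>\Lambda .
\end{gather*}
The integrand of $S_t(g)$ is bounded by a fixed multiple of $|g_0|$. By dominated
convergence, $S_t(g)$ tends to the left side of \eqref{viol} as
$\Lambda\to\infty$. This contradicts \eqref{dual}.

\emph{The case $N=3$.} Since $c_1>0$, the function $f$ is not rational. The $q_n$
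are thus defined, and by the Painlev\'e property they are real meromorphic
functions on $(0,1)$. By \eqref{qh}, (b) implies (c), and (c) implies (d).

Assume (d). Choose a real point near the given one at which no $\Delta_n$
vanishes. By Theorem \ref{thm2}, $h_n>0$ there for all large $n$. By \eqref{qh}
there is then $n_0$ such that every $h_n$ with $n\geq n_0$ extends to a positive
analytic function on $(0,1)$. Fix $n>n_0$. The polynomials
$D_n=-\nu_nh_n(x-q_n)$ and $B_n=D_{n-1}/h_{n-1}^2$ extend analytically as well,
and
\[
C_n(t_j)^2=4B_n(t_j)D_n(t_j)+\theta_j^2(\partial_xA(t_j))^2 .
\]
So the residues of $\cA_n$ cannot become unbounded at a point of $(0,1)$, and this
solution of \eqref{schl} extends to the whole interval. The norms of $f_n$ are
positive there, so $f_n$ satisfies (b), and hence (a). Its chain is that of $f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The continuation of $Y$ across $I_k$ is $\overline{Y(\bar x)}\,\bar M_k^{-1}M_k$.
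A simple loop crossing the real axis in $I_i$ and $I_k$ therefore has monodromy of
trace $\tr(\bar G^{-1}G)$, with $G=M_kM_i^{-1}$. So the trace conditions say that
$K_0\cap K_2$ and $K_1\cap K_3$ are non-empty, and they follow from (a).

Conversely, suppose that $K_0,K_1,K_2$ meet pairwise but have no common point.
Take the least $\epsilon>0$ for which their closed $\epsilon$-neighbourhoods have
a common point. The interiors of these neighbourhoods meet in pairs but not all
together. The common point therefore lies on all three boundaries, and the angles
between the inward normals there are less than $\pi$ and have sum $2\pi$. By
\eqref{inv}, enlargement does not increase the angle between crossing circles, and
nested discs stay nested. Two of the angles are thus at most $\pi|\re\theta_1|$
and $\pi|\re\theta_2|$. This gives $|\re\theta_1|+|\re\theta_2|>1$, contrary to
the hypothesis. Hence $K_0,K_1,K_2$ have a common point, and so in the same way do
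$K_1,K_2,K_3$. These are the only two triples in (a).
\end{proof}

\section{Conclusions}\label{sec4}

The connection with \PVI\ found in \cite{RW} for one family holds for all
Laguerre-Hahn equations of the same degrees, and it reaches the general solution.
For admissible equations with any number of singular points, positivity throughout
the deformation is decided by finitely many conditions of plane geometry. These
hold on a non-empty open set of equations, and the weight is then given by
\eqref{weight}.

Theorems \ref{thm1} and \ref{thm2} place no restriction on the $\theta_j$, but
Theorem \ref{thm3} does. When some $\theta_j^2\geq1$ the integrals defining $S_t$
may diverge, and we have not determined what should replace condition (a). We have
also not treated the global problem for weights with gaps, nor the confluent cases
in which \eqref{sys} has irregular singular points.

\end{document}
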